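# A uniform dilation threshold for mixed $h^*$-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase, Juhnke-Kubitzke, Sanyal and Theobald proved that, for $d$-dimensional lattice polytopes $P_1,\dots,P_k\subset\mathbb R^d$, the mixed $h^*$-polynomial of $(rP_1,\dots,rP_k)$ is real-rooted with nonnegative coefficients once $r$ exceeds an unspecified bound depending on the polytopes. We prove that $r\ge d-k+2$ always suffices, even when the individual polytopes have arbitrary dimensions. This bound is optimal when $d-k$ is odd, and within one of optimal for all $2\le k\le d$. For nonnegativity alone we find the exact threshold for all $2\le k\le d$.

## 1. Introduction

Let $\mathbf P=(P_1,\dots,P_k)$, $k\ge1$, be lattice polytopes in $\mathbb R^d$ whose Minkowski sum has dimension $d$. The *mixed Ehrhart polynomial* and the *mixed $h^*$-polynomial* $h^*_{\mathbf P}(z)=\sum_{j=0}^d h_j^*z^j$ are defined by

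$$\mathrm{ME}_{\mathbf P}(n)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\Big|\mathbb Z^d\cap n\sum_{i\in J}P_i\Big|,\qquad \sum_{n\ge0}\mathrm{ME}_{\mathbf P}(n)z^n=\frac{h^*_{\mathbf P}(z)}{(1-z)^{d+1}}.$$

We assume throughout that $\mathrm{ME}_{\mathbf P}\ne0$. This forces $k\le d$, and it holds whenever $k\le d$ and all $P_i$ are $d$-dimensional [HJST, §2]. Let $\mathrm{me}_d(\mathbf P)$ be the coefficient of $n^d$. The Eulerian polynomial is $A_d(z)=(1-z)^{d+1}\sum_{n\ge 0} n^dz^n$.

### Previously known results

The best result I know on the zeros is [HJST, Theorem 4.5 and Corollary 4.6]. If all $P_i$ are $d$-dimensional, then $h^*_{r\mathbf P}/r^d\to \mathrm{me}_d(\mathbf P)A_d$. Hence, for $r\ge R(\mathbf P)$, the zeros are real and simple and $h_1^*,\dots,h_d^*$ are positive and log-concave. No bound on $R(\mathbf P)$ is given. Question 4.4 of that paper asks for conditions ensuring nonnegativity, and what happens for polytopes of arbitrary dimension.

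Bihan [Bi] proved that the values of $\mathrm{ME}_{\mathbf P}$ at positive integers are nonnegative. Jochemko and Sanyal [JS] proved that they are monotone under inclusion.

For the ordinary $h^*$-polynomial of $rP$, eventual real-rootedness is due to Brenti–Welker [BW] and Diaconis–Fulman [DF]. Beck and Stapledon [BS] obtained a threshold depending only on $d$, and Jochemko [J] proved that $r\ge d$ suffices. These uniform results require a nonnegative $h^*$-vector to start from, and mixed $h^*$-vectors can have negative entries. They do not cover even $k=1$, where the mixed polynomial is $h_P^*(z)-(1-z)^d$.

I know of no earlier threshold in the mixed setting that is independent of the polytopes. This account of the literature is from memory.

### New results

Put
$$m_i=\min(\dim P_i,\ d-k+1),\qquad m=\max_i m_i .$$

**Theorem 1.** Let $r\ge m+1$ be an integer. In particular, any $r\ge d-k+2$ is allowed, as is any $r>\max_i\dim P_i$.

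* **(a)** All zeros of $h^*_{r\mathbf P}$ are real, simple and nonpositive.
* **(b)** Its coefficients satisfy $h_0^*=0$, $h_1^*,\dots,h_{d-1}^*>0$ and $h_d^*\ge0$. Moreover $h_d^*>0$, except possibly when $m$ is even and $r=m+1$. The coefficient sequence is strictly log-concave and unimodal.
* **(c)** There is a constant $C_d$, depending only on $d$, such that for $r\ge m+2$ the ordered zeros and the coefficients of $h^*_{r\mathbf P}/(r^d\,\mathrm{me}_d(\mathbf P))$ differ from those of $A_d$ by at most $C_d/r$.
* **(d)** Statements (a) and (b), with $h_d^*>0$, also hold for $(r_1P_1,\dots,r_kP_k)$ for any integers $r_i\ge2m_i+2$.

Let $N(d,k)$ be the least positive integer such that $h^*_{r\mathbf P}$ has nonnegative coefficients for all $r\ge N(d,k)$ and all $\mathbf P$ with parameters $d,k$. Define $R(d,k)$ in the same way for the property that all zeros are real and nonpositive.

**Theorem 2.**

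* **(a)** If $r_i\ge2\lfloor m_i/2\rfloor+1$ for all $i$, then the mixed $h^*$-vector of $(r_1P_1,\dots,r_kP_k)$ is nonnegative.
* **(b)** If $d-k$ is odd, then $N(d,k)=R(d,k)=d-k+2$.
* **(c)** If $d-k$ is even and $k\ge2$, then $N(d,k)=d-k+1\le R(d,k)\le d-k+2$.

I do not determine which of the two values $R(d,k)$ takes in (c).

The proof writes $\mathrm{ME}_{\mathbf P}$ as a sum of products of explicit factors (§2). We compare zeros using an order that respects products (§3). The main step is to locate the zeros for the factor $\binom{rn+a}{a}-1$, which is the source of the negative entries (§4). We then find one set of points that separates the zeros of all the products simultaneously (§5).

## 2. A product decomposition

For $0\le b\le a$ put
$$G_{a,b}(X)=\binom{X+a-b}{a}-\delta_{b,0}.$$
Then $G_{a,b}(0)=0$ and $G_{0,0}=0$.

The next proof combines the Cayley trick with half-open decompositions [KV]. A closely related approach to discrete mixed volumes appears in [JS].

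**Proposition 2.1.** There is a finite nonempty multiset $\mathcal S$ of pairs $(\mathbf a,\mathbf b)\in\mathbb Z^k\times\mathbb Z^k$, satisfying $1\le a_i\le m_i$, $\sum_i a_i=d$ and $0\le b_i\le a_i$, such that for all positive integers $r_i$
$$\mathrm{ME}_{r_1P_1,\dots,r_kP_k}(n)=\sum_{(\mathbf a,\mathbf b)\in\mathcal S}\ \prod_{i=1}^kG_{a_i,b_i}(r_in).\tag{1}$$

*Proof.* Let $C\subset\mathbb R^d\times\mathbb R^k$ be the cone generated by the vectors $(v,\mathbf e_i)$, where $v$ is a vertex of $P_i$. It has dimension $d+k$, and its fibre over $(n_1,\dots,n_k)\ge0$ is $\sum n_iP_i$. Triangulate $C$ using these generators, and choose a generic interior point $\omega$.

For a maximal cone $\sigma$ with generators $w_l$, write $\omega=\sum\omega_lw_l$. Let $\sigma'$ consist of the points $\sum\lambda_lw_l$ with $\lambda_l\ge0$ when $\omega_l>0$, and $\lambda_l>0$ when $\omega_l<0$. These are exactly the points $x$ with $x+\varepsilon\omega\in\operatorname{int}\sigma$ for all small $\varepsilon>0$. So the sets $\sigma'$ partition $C$.

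Suppose $\sigma$ has $a_i+1$ generators over $\mathbf e_i$. The generators form a basis, so $0\le a_i\le\dim P_i$ and $\sum a_i=d$.

Each lattice point of $\sigma'$ is uniquely the sum of a nonnegative integer combination of the $w_l$ and a lattice point of the parallelepiped given by $\lambda_l\in[0,1)$ for $\omega_l>0$ and $\lambda_l\in(0,1]$ for $\omega_l<0$. Let $b_1,\dots,b_k$ be the last $k$ coordinates of such a parallelepiped point. The $\omega_l$ belonging to generators over $\mathbf e_i$ have positive sum, so at least one of the corresponding $\lambda_l$ is less than $1$. Hence $0\le b_i\le a_i$.

Summing over all $\sigma$ and all parallelepiped points gives, for all integers $n_i\ge0$,
$$\Big|\mathbb Z^d\cap\sum_i n_iP_i\Big|=\sum\prod_i\binom{n_i+a_i-b_i}{a_i}.$$
At $n_i=0$ the $i$-th factor equals $\delta_{b_i,0}$. The alternating sum over $n_i\in\{0,r_in\}$ therefore gives (1). Terms with some $a_i=0$ vanish and are discarded. In the remaining terms every $a_i\ge1$, so every $a_i\le d-k+1$. ∎

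Each summand in (1) has degree $d$ and positive leading coefficient. In particular $\mathrm{me}_d(\mathbf P)>0$.

## 3. An order on polynomials

Define a linear map $f\mapsto\hat f$ from $\mathbb R[n]$ to $\mathbb R[y]$ by $\binom nj\mapsto(-y)^j$. Checking on this basis gives
$$\sum_{n\ge0}f(n)z^n=\frac1{1-z}\,\hat f\Big(\frac z{z-1}\Big),\qquad \hat f(0)=f(0),\qquad \hat f(1)=f(-1),\tag{2}$$
and
$$\widehat{(n+c)f}=T_c\hat f,\qquad\text{where } T_cp=y(1-y)p'+(c-y)p.$$

If $\deg f=d$, its *$h$-polynomial* is $h_f(z)=(1-z)^{d+1}\sum_{n\ge0} f(n)z^n$. The coefficient of $z^d$ in $h_f$ is $(-1)^df(-1)$.

Let $\mathcal R_d$ be the set of $f$ of degree $d$, with positive leading coefficient $\lambda$, such that all zeros of $\hat f$ lie in $[0,1]$. Write these zeros as $\rho_1(f)\le\dots\le\rho_d(f)$. By (2),
$$\hat f=d!\,\lambda\prod_j(\rho_j-y),\qquad h_f=d!\,\lambda\prod_j\big(\rho_j+(1-\rho_j)z\big).\tag{3}$$
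For $f,g\in\mathcal R_d$, write $f\preceq g$ if $\rho_j(f)\le\rho_j(g)$ for all $j$. This relation is transitive and ignores positive scalar factors.

Put $f^+(n)=f(n+1)$. If $f(0)=0$, then (2) gives $\widehat{f^+}=\frac{y-1}{y}\hat f$. In that case $f\in\mathcal R_d$ if and only if $f^+\in\mathcal R_d$, and
$$\rho_1(f)=0,\qquad \rho_j(f^+)=\rho_{j+1}(f)\ \ (j<d),\qquad\rho_d(f^+)=1.\tag{4}$$

The first assertion below is Wagner's theorem [W]. The second is a form of the interlacing refinement in [Br]. We include a proof, based on their product formula.

**Proposition 3.1.** If $f\in\mathcal R_d$ and $g\in\mathcal R_s$, then $fg\in\mathcal R_{d+s}$. If $f_1\preceq f_2$, then $f_1g\preceq f_2g$.

*Proof.* We have $\widehat{fg}=\Phi\hat f$, where
$$\Phi F=\sum_{l\ge0}\frac{(y(y-1))^l}{l!^2}\,\hat g^{(l)}F^{(l)}.$$
For $f=\binom ni$ and $g=\binom nj$, this follows from
$$\binom ni\binom nj=\sum_t\binom it\binom{i+j-t}i\binom n{i+j-t},\qquad \sum_l\binom il\binom jl\binom lt=\binom it\binom{i+j-t}i.$$
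The general case follows by bilinearity.

Let $\mathbb H$ be the open upper half-plane and let $D$ denote differentiation. Call a complex polynomial *stable* if it has no zero in $\mathbb H$. If $\operatorname{Im}\tau\ge0$, then $1+\tau D$ preserves stability, because $\operatorname{Im}(F'/F)<0$ on $\mathbb H$ for every nonconstant stable $F$. By conjugation, if $\operatorname{Im}\tau\le0$, then $1+\tau D$ preserves the absence of zeros in $-\mathbb H$.

*Claim: $\Phi$ preserves stability.* Fix $\xi\in\mathbb H$ and write
$$\hat g\big(\xi+\xi(\xi-1)t\big)=\sum_l\gamma_lt^l=\hat g(\xi)\prod_{j=1}^s(1+\tau_jt),\qquad \frac1{\tau_j}=\frac{\rho_j(g)}\xi+\frac{1-\rho_j(g)}{\xi-1}\in-\mathbb H.$$
The polynomial
$$\Gamma(t)=\sum_l\gamma_l\frac{t^l}{l!}=\hat g(\xi)\prod_j(D+\tau_j)\,\frac{t^s}{s!}$$
therefore has no zeros in $-\mathbb H$. Since $\Gamma(0)=\hat g(\xi)\neq0$, we can write $\Gamma(t)=\hat g(\xi)\prod_j(1+\tau_j't)$ with $\operatorname{Im}\tau'_j\ge0$. Thus, for stable $F$, we get $(\Phi F)(\xi)=(\Gamma(D)F)(\xi)\ne0$. This proves the claim.

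It follows that the real polynomial $\Phi\hat f$ is real-rooted. For real $y\notin[0,1]$, all nonzero terms in the sum defining $\Phi\hat f$ have the same sign, and the term $l=0$ is nonzero. So $fg\in\mathcal R_{d+s}$.

For monotonicity it suffices to move one zero at a time. Let $\hat f=(t-y)Q$, and put $A=\Phi Q$ and $B=\Phi(yQ)$. Then $\Phi\hat f=tA-B$ and $\deg B=\deg A+1$. By the claim, $A$ is stable, and so is $tA-B$ whenever $\operatorname{Im}t\le0$. Hence the real rational function $B/A$ maps $\mathbb H$ into $\mathbb H$. It therefore has the form
$$\alpha y+\beta-\sum_j\frac{\alpha_j}{y-\pi_j},\qquad \alpha,\alpha_j>0,\quad\beta,\pi_j\in\mathbb R.$$
This function increases from $-\infty$ to $\infty$ on each interval cut out by its poles. So the solutions of $B/A=t$ increase with real $t$, while the zeros of $\gcd(A,B)$ stay fixed. ∎

**Corollary 3.2.** The following polynomials lie in $\mathcal R_d$ and are $\preceq$-increasing in each parameter $c_j$:

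1. $\prod_{j=1}^d(n+c_j)$, with all $c_j\in[0,1]$;
2. $n\prod_{j=1}^{d-1}(n+c_j)$, with all $c_j\in[-1,1]$.

*Proof.* Part 1 follows from Proposition 3.1, since $\widehat{n+c}=c-y$. If all $c_j\le0$, part 2 follows from part 1 and (4). Multiplying by factors with $c_j\ge0$ gives membership in general. It also gives monotonicity in each parameter on $[-1,0]$ and on $[0,1]$, and hence on $[-1,1]$. ∎

**Lemma 3.3.** Let $p$ have degree $\ell\ge1$ and zeros $0<\rho_1<\dots<\rho_\ell\le1$. Put $\rho_0=0$, and let $c\in[0,1]$. Then $T_cp$ has $\ell+1$ simple zeros $\eta_0<\dots<\eta_\ell$, located as follows.

* For $j<\ell$ we have $\eta_j\in(\rho_j,\rho_{j+1})$, except that $\eta_0=0$ when $c=0$. These zeros increase strictly with $c$.
* If $c=1$ or $\rho_\ell=1$, then $\eta_\ell=1$. Otherwise $\eta_\ell\in(\rho_\ell,1)$.

*Proof.* The function
$$\frac{T_cp}{y(1-y)p}=\frac cy+\frac{1-c}{y-1}+\sum_{j=1}^\ell\frac1{y-\rho_j}\tag{5}$$
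decreases strictly from $\infty$ to $-\infty$ between consecutive poles. On $(0,1)$ it increases strictly with $c$. Also $T_cp(0)=cp(0)$ and $T_cp(1)=(c-1)p(1)$. This accounts for all $\ell+1$ zeros. ∎

Induction on $d$ gives:

**Corollary 3.4.** If all $c_j\in(0,1]$, then the zeros $\rho_1,\dots,\rho_d$ attached to $\prod_{j=1}^d(n+c_j)$ are positive and distinct. Moreover $\rho_1,\dots,\rho_{d-1}$ increase strictly with each $c_j$.

## 4. The individual factors

We must show that subtracting $1$ from the transform of $\binom{rn+a}a$ moves its zeros only slightly. For this we bound the size of oscillations from below.

Call a real polynomial $p$ of degree $\ell\ge0$ *regular* if $p(0)>0$ and $p$ has $\ell$ distinct zeros in $(0,1)$. These zeros cut $[0,1]$ into closed intervals $I_0,\dots,I_\ell$, called *lobes*. Inside $I_j$ the sign of $p$ is $(-1)^j$, and $\log|p|$ is concave. Put
$$\mu_j(p)=1/\max_{I_j}|p|.$$
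For the two end lobes, $\mu_0=1/|p(0)|$ and $\mu_\ell=1/|p(1)|$.

**Lemma 4.1.** Let $p$ be regular, with zeros $\rho_1<\dots<\rho_\ell$, and write $\mu_j=\mu_j(p)$.

* **(a)** For $1\le j\le \ell$, we have $\rho_j(1-\rho_j)|p'(\rho_j)|\ge1/(\mu_{j-1}+\mu_j)$.
* **(b)** If $0<c<1$, then $q=T_cp$ is regular, its lobe with index $j$ contains $\rho_j$ for $1\le j\le\ell$, and
$$\mu_0(q)=\frac{\mu_0}c,\qquad\mu_{\ell+1}(q)=\frac{\mu_\ell}{1-c},\qquad\mu_j(q)\le\mu_{j-1}+\mu_j\quad(1\le j\le\ell).$$
* **(c)** Let $0\le c\le1$, and let $\eta\in(0,1)$ be a zero of $T_cp$. For every $u$ in the lobe of $p$ containing $\eta$,
$$|p(\eta)|\ge e^{-\max(u,1-u)}|p(u)|.$$

*Proof.* (a) Write $\rho=\rho_j$. Let $u<\rho<v$ maximize $|p|$ on $I_{j-1}$ and $I_j$ respectively. The polynomial $p/(y-\rho)$ is real-rooted and has no zero on $[u,v]$. So the reciprocal of its absolute value is log-convex, hence convex, on $[u,v]$. Evaluating at $\rho$ gives
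$$\frac1{|p'(\rho)|}\le\frac{(\rho-u)(v-\rho)}{v-u}(\mu_{j-1}+\mu_j)\le\rho(1-\rho)(\mu_{j-1}+\mu_j).$$
The last step uses that $st/(s+t)$ increases in both $s>0$ and $t>0$.

(b) Use Lemma 3.3, part (a), and $q(\rho_j)=\rho_j(1-\rho_j)p'(\rho_j)$. For $\ell=0$, use $T_c1=c-y$.

(c) We have $p(\eta)\ne0$, and we may assume $p(u)\neq0$. By concavity and (5),
$$\log\frac{|p(u)|}{|p(\eta)|}\le(u-\eta)\frac{p'(\eta)}{p(\eta)}=(u-\eta)\Big(\frac{1-c}{1-\eta}-\frac c\eta\Big).$$
If $u\ge\eta$, this is at most $\frac{u-\eta}{1-\eta}\le u$. If $u\le\eta$, it is at most $\frac{\eta-u}\eta\le1-u$. ∎

**Lemma 4.2.** Let $3\le a<r$ be integers, and let $p$ be the transform of $\prod_{j=2}^{a-1}(1+rn/j)$. Then $p$ is regular, and at each zero $\rho$ of $p$,
$$r\rho(1-\rho)|p'(\rho)|>e^{\max(\rho,1-\rho)}.\tag{6}$$

*Proof.* Let $\mathcal K$ be the class of regular polynomials with $\mu_j\le1$ on the end lobes and $\mu_j\le5/4$ on all lobes. It contains the constant $1$. By Lemma 4.1(b), it is preserved by $T_c/c$ for $0<c\le1/2$.

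We claim it is also preserved by $T_{1-c}T_c/(c(1-c))$ for $0<c<1$. Start with a member of degree $\ell$. After applying $T_c$:

* the two end values of $\mu$ are at most $1/c$ and $1/(1-c)$;
* the inner values are at most $5/2$;
* an inner value adjacent to an end is at most $9/4$.

Now apply $T_{1-c}$ and divide by $c(1-c)$. The end values become at most $1$. If $\ell=0$, the only inner value is at most $c(1-c)\big(\frac1c+\frac1{1-c}\big)=1$. If $\ell\ge1$, each inner value is at most one of
$$5c(1-c),\qquad(1-c)\big(1+\tfrac94c\big),\qquad c\big(1+\tfrac94(1-c)\big).$$
The first is at most $5/4$, and the other two are at most $169/144<5/4$. This proves the claim.

Multiplication by $1+rn/j$ corresponds to $T_c/c$ with $c=j/r$. Pair each index $j>r/2$ with $r-j$. This partner occurs in the product, since $j\le a-1\le r-2$ gives $2\le r-j<j$. All unpaired indices have $c\le1/2$. Hence $p\in\mathcal K$.

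By Lemma 4.1(a), the left side of (6) is at least $2r/5$. This exceeds $e$ when $r\ge7$. The remaining cases are computed directly:

| $(a,r)$ | $p(y)$ | left side of (6) |
|---|---|---|
| $(3,r)$, $r=4,5,6$ | $1-ry/2$ | $r-2$ |
| $(4,5)$ | $1-\frac{25}3y(1-y)$ | $\sqrt{13}$ |
| $(4,6)$ | $1-11y+12y^2$ | $6\sqrt{73}\,\rho(1-\rho)>4$, since $0.1<\rho<0.9$ |
| $(5,6)$ | $(1-2y)(1-27y(1-y))$ | $69/4$ or $46/9$ |

All these values exceed $e$, except for $(a,r)=(3,4)$. In that case $\rho=1/2$ and $2>e^{1/2}$. ∎

**Proposition 4.3.** Let $1\le a<r$ and $0\le b\le a$ be integers, and put $g(n)=G_{a,b}(rn)$. Then $g\in\mathcal R_a$, and for all sufficiently small $\varepsilon>0$,
$$\binom{rn}a\ \preceq\ g\ \preceq\ V^\varepsilon_{a,r}:=(rn+2-\varepsilon)\prod_{j=3}^{a+1}(rn+j).$$

*Proof.* Write $X=rn$, $B_-=\binom{X+a-1}a$ and $B_+=\binom{X+a+1}a$.

If $b\ge1$, then $g$ is a positive multiple of $\prod_{j=1-b}^{a-b}(n+j/r)$, which contains the factor $n$. Corollary 3.2 gives
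$$\binom Xa\preceq g\preceq B_-\preceq V_{a,r}^\varepsilon.$$
The same corollary handles $G_{1,0}=X$ and $G_{2,0}=X(X+3)/2$.

Now let $b=0$ and $a\ge3$, and take $p$ from Lemma 4.2. Let $q_-$ and $q_+$ be the transforms of $\binom{X+a-1}{a-1}$ and $\binom{X+a}{a-1}$. Then
$$q_-=rT_{1/r}\,p,\qquad q_+=rT_{a/r}\,p,\qquad \hat B_-=\tfrac raT_0\,q_-,\qquad\hat B_+=\tfrac raT_{(a+1)/r}\,q_+.$$
Pascal's rule gives
$$\hat g=\hat B_-+q_--1=\hat B_+-q_+-1.\tag{7}$$

Both $q_\pm$ are regular of degree $a-1$. By Lemma 3.3, $\hat B_\pm$ has exactly one zero $\eta_j^\pm$ in the lobe $I_j$ of $q_\pm$, for $0\le j\le a-1$. These zeros lie in $(0,1)$, except that $\eta_0^-=0$, and $\eta_{a-1}^+=1$ when $r=a+1$.

*Claim: $|q_\pm(\eta_j^\pm)|>1$ whenever $\eta_j^\pm\in(0,1)$.*

By Lemma 4.1(c), it suffices to find $u$ in the same lobe with $|q_\pm(u)|>e^{\max(u,1-u)}$. An inner lobe of $q_\pm$ contains a zero $\rho$ of $p$. There $|q_\pm(\rho)|=r\rho(1-\rho)|p'(\rho)|$, so $u=\rho$ works by (6). For the relevant end lobes, take $u=0$ or $u=1$, and use $a\ge3>e$ together with
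$$|q_-(1)|=\binom{r-1}{a-1}\ge a,\qquad q_+(0)=a,\qquad|q_+(1)|=\binom{r-2}{a-1}\ge a\quad\text{if }r\ge a+2.$$
This proves the claim. In the exceptional case $r=a+1$, we have $|q_+(\eta^+_{a-1})|=|q_+(1)|=1$.

*Upper bound.* By (7) and the claim, $(-1)^{j+1}\hat g(\eta_j^+)>0$ for all $j$, except that equality may hold when $j=a-1$ and $r=a+1$. So $\hat g$ has a zero in each interval $(\eta_{j-1}^+,\eta_j^+)$ for $1\le j\le a-1$, where the right endpoint $1$ is allowed in the exceptional case. Together with the zero at $0$, these are all $a$ zeros.

Hence $g\in\mathcal R_a$, and $\rho_j(g)<\rho_j(B_+)$ except possibly when $j=a$ and $r=a+1$. In that case $\rho_a(V^\varepsilon_{a,r})=1$ for all small $\varepsilon$, because $V^\varepsilon_{a,r}(-1)=0$. Since $V^0_{a,r}=a!\,B_+$, continuity of the zeros gives $g\preceq V^\varepsilon_{a,r}$ for small $\varepsilon>0$.

*Lower bound.* By (7) and the claim, $(-1)^j\hat g(\eta_j^-)>0$ for $1\le j\le a-1$. Also $\hat g$ has sign $(-1)^a$ near $+\infty$. So its nonzero zeros lie one in each of
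$$(\eta_1^-,\eta_2^-),\ \dots,\ (\eta_{a-2}^-,\eta_{a-1}^-),\ (\eta_{a-1}^-,\infty).$$
Thus $B_-\preceq g$, and we showed above that $\binom Xa\preceq B_-$. ∎

## 5. Proof of Theorem 1

Let $F=\mathrm{ME}_{r\mathbf P}$, and let $f=\prod_iG_{a_i,b_i}(rn)$ be any summand of (1). Since $a_i\le m<r$, Propositions 3.1 and 4.3 and the shift rule (4) give $f\in\mathcal R_d$ and, for small $\varepsilon>0$,
$$f\preceq\prod_iV^\varepsilon_{a_i,r},\qquad\prod_i\binom{rn+r}{a_i}\preceq f^+.\tag{8}$$

**Step 1: a separator independent of the summand.** Put $M=r-1$ and $\kappa_j=\lceil jM/d\rceil$, and define
$$U(n)=\prod_{j=1}^d(rn+1+\kappa_j)\in\mathcal R_d.$$
Let $s_1\le\dots\le s_d$ list the multiset union of the sets $\{1,\dots,a_i\}$. Let $t_1\le\dots\le t_d$ list the multiset union of the sets $\{M-a_i+1,\dots,M\}$. Since $a_i\le M$ and $\sum a_i=d$, every integer $0\le x\le M$ satisfies
$$\#\{j:t_j\le x\}=\sum_i\max(0,a_i+x-M)\ \le\ \frac{dx}M\ \le\ \sum_i\min(a_i,x)=\#\{j:s_j\le x\}.$$
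Taking $x=\kappa_j$ in the right inequality and $x=t_j$ in the left one gives
$$s_j\le\kappa_j\le t_j.$$

The first product in (8) is $\prod_j(rn+1+s_j)$ with some constant terms lowered by $\varepsilon$. The second is a positive multiple of $\prod_j(rn+1+t_j)$. Corollaries 3.2 and 3.4, together with (4), now give
$$\rho_j(f)<\rho_j(U)\le\rho_j(f^+)=\rho_{j+1}(f)\qquad(1\le j\le d-1).\tag{9}$$

**Step 2: summation.** The case $d=1$ is trivial, since $F$ is then a positive multiple of $n$. Assume $d\ge2$. There are finitely many summands, so by (9) we can choose $v_j$ slightly below $\rho_j(U)$ with
$$\rho_j(f)<v_j<\rho_{j+1}(f)\qquad(1\le j\le d-1)$$
for all summands $f$ at once. By (3), each summand satisfies
$$\hat f(0)=0,\qquad(-1)^j\hat f(v_j)>0,\qquad(-1)^d\hat f(1)\ge0.$$
The same relations therefore hold for $\hat F$. So $\hat F$ vanishes at $0$, and it has a zero in each of
$$(v_1,v_2),\ \dots,\ (v_{d-2},v_{d-1}),\ (v_{d-1},1].$$
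Thus $F\in\mathcal R_d$ and $0=\rho_1(F)<\dots<\rho_d(F)\le1$.

Formula (3) now proves (a). It also gives $h_0^*=0$, $h_1^*,\dots,h^*_{d-1}>0$ and $h_d^*\ge0$. Newton's inequalities give strict log-concavity, and hence unimodality.

The coefficient $h_d^*$ is the sum of the nonnegative numbers $(-1)^df(-1)$. For $1\le a<r$, we have $G_{a,b}(-r)\neq0$ if $b\ge1$, while
$$G_{a,0}(-r)=(-1)^a\binom{r-1}a-1$$
vanishes only when $a$ is even and $r=a+1$. Since $a\le m<r$, this requires that $m$ is even and $r=m+1$. This proves (b).

**Step 3: uniform convergence.** Put $v_d=\infty$. For $2\le j\le d$, every $\hat f$ changes sign exactly once on $(v_{j-1},v_j)$, and all do so in the same direction. So $\rho_j(F)$ lies between the smallest and the largest of the numbers $\rho_j(f)$.

Put $\delta=(m+1)/r$. By (8), (4) and Corollary 3.2,
$$\rho_{j-1}\big((n+1-\delta)^d\big)\le\rho_j(F)\le\rho_j\big((n+\delta)^d\big)\qquad(2\le j\le d).$$
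For $r\ge m+2$, the number $\delta$ lies in the compact interval $[0,\frac{d+1}{d+2}]$. On this interval both bounds are simple zeros, by Corollary 3.4 and (4), so they are smooth functions of $\delta$. Both equal $\rho_j(n^d)$ at $\delta=0$. The upper bound stays below $1$, because $(\delta-1)^d\ne0$.

Since $\delta\le(d+1)/r$, we obtain $\rho_j(F)=\rho_j(n^d)+O_d(1/r)$, and $\rho_j(F)$ is bounded away from $1$ in terms of $d$ alone. Apply (3) to $F$, whose leading coefficient is $r^d\,\mathrm{me}_d(\mathbf P)$, and to $n^d$. This proves (c).

**Step 4: unequal dilations.** Suppose $r_i\ge2m_i+2$. Then (8) holds with $r_i$ in place of $r$ in the $i$-th factor. Normalize each linear factor to the form $n+c$. In the first product of (8), all $c\le1/2$, and at least one inequality is strict. In the second product, all $c\ge1/2$. So (9) holds with $U=(n+\frac12)^d$, and Step 2 applies. Since $r_i>a_i+1$, we also get $h_d^*>0$. This proves (d). ∎

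## 6. Proof of Theorem 2

**(a)** Call a polynomial of degree $a$ *$h$-nonnegative* if its $h$-polynomial has nonnegative coefficients. By (3), members of $\mathcal R_a$ are $h$-nonnegative. Conversely, an $h$-nonnegative polynomial is a nonnegative combination of the polynomials $\binom{n+a-j}a$, $0\le j\le a$. These have transforms $(-y)^j(1-y)^{a-j}$, so they lie in $\mathcal R_a$. By Proposition 3.1, products of $h$-nonnegative polynomials are therefore $h$-nonnegative.

All summands of (1) have the same degree, so it suffices to treat each factor $G_{a,b}(rn)$. The hypothesis implies that either $r>a$, or $r=a$ is odd. The first case is covered by Proposition 4.3.

Suppose $r=a$ is odd. We have
$$\sum_{X\ge0}\binom{X+a-b}aw^X=\frac{w^b(1+w+\dots+w^{r-1})^{a+1}}{(1-w^r)^{a+1}}.$$
So the $j$-th coefficient of the $h$-polynomial of $G_{a,b}(rn)$ is
$$\#\Big\{(x_0,\dots,x_a)\in\{0,\dots,r-1\}^{a+1}:\ \sum_l x_l=rj-b\Big\}-\delta_{b,0}(-1)^j\binom aj.$$
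Only the case $b=0$ with $j$ even needs an argument, and then $j\le a-1=r-1$. Take $x_0=j$, set exactly $j$ of $x_1,\dots,x_a$ equal to $r-1$, and set the rest to $0$. This gives $\binom aj$ solutions, which proves (a).

**(b), (c)** Put $s=d-k+1$. We have $N(d,k)\le R(d,k)$, because $h^*_{r\mathbf P}(1)=d!\,r^d\,\mathrm{me}_d(\mathbf P)>0$. Theorem 1 gives $R(d,k)\le s+1$, and part (a) gives $N(d,k)\le2\lfloor s/2\rfloor+1$. It remains to bound $N(d,k)$ from below.

Place dilated standard simplices $P_i=t_i\Delta_{a_i}$ in complementary coordinate subspaces. Then $\mathrm{ME}_{\mathbf P}(n)=\prod_iG_{a_i,0}(t_in)$, so
$$h_d^*(r\mathbf P)=(-1)^d\,\mathrm{ME}_{\mathbf P}(-r)=\prod_i\left(\binom{t_ir-1}{a_i}-(-1)^{a_i}\right).$$

* If $s$ is even, take $(\Delta_s,\Delta_1,\dots,\Delta_1)$ and $r=s$. Then $h_d^*=-s^{k-1}<0$, so $N(d,k)\ge s+1$.
* If $s\ge3$ is odd and $k\ge2$, take $(\Delta_{s-1},2\Delta_2,\Delta_1,\dots,\Delta_1)$ and $r=s-1$. Then $h_d^*=-\big(\binom{2r-1}2-1\big)r^{k-2}<0$, so $N(d,k)\ge s$.
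* If $s=1$, the bound $N(d,k)\ge1$ is trivial. ∎

**Remark.** For $k\ge2$ these extremal examples use lower-dimensional polytopes, so the best threshold for full-dimensional tuples may be smaller. For fixed $k$, linear growth in $d$ is still unavoidable. If $d-k$ is odd and $kr\le d$, then $k$ copies of $r\Delta_d$ have $h_d^*=-1$ (compare [HJST, Example 4.3]). For $k=1$ and even $d$, the threshold $d+1$ is optimal within the full-dimensional setting of [HJST].
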